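\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tansp}{\mathcal{T}}

\begin{document}

\title[Generic Shapes]{Which Shapes Give Elementary Components of the Hilbert Scheme of Points?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To each shape $(n,\kappa,r,s)$, Huibregtse attached an irreducible family of subschemes of $\mathbb{A}^n$ supported at one point. He verified by computer that four of these families are elementary components of the Hilbert scheme of points, and predicted the same whenever $r=2$ and $n$ is large. We prove this prediction in characteristic $0$, with an explicit bound on $n$. We find the least admissible $n$ exactly when $\kappa=2$, and to within one for all but finitely many pairs $(\kappa,s)$ with $s\geq5$. For every $r$ we give two inequalities that are necessary, and asymptotically sufficient, for the family to be a generically smooth component. The proofs use no machine computation.
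\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $K$ of characteristic $0$, and write $R$ for the polynomial ring in $n$ variables over $K$. An irreducible component of $\Hilb^{\mu}_{\mathbb{A}^n_K}$ is \textbf{elementary} if each subscheme that it parameterizes has one-point support. Iarrobino and Emsalem \cite{IE} found the first such components with $\mu>1$, by exhibiting a family and showing that the tangent space at one of its points is no larger than the family. Huibregtse \cite{H1} applied this method to a four-parameter collection of families of inhomogeneous ideals, one case at a time. Our purpose is to determine for which values of the parameters it succeeds.

\subsection{Huibregtse's families}

A \textbf{shape} is a tuple $(n,\kappa,r,s)$ with $n>\kappa\geq2$ and $s>r\geq2$. Put $m=n-\kappa$. Divide the variables into \textbf{front variables} $x_1,\dots,x_m$, spanning a space $X$, and \textbf{back variables} $y_1,\dots,y_\kappa$, spanning a space $Y$. Let $S=K[y_1,\dots,y_\kappa]$, and let $L\subseteq R$ be the ideal generated by $X$, so that $R=L\oplus S$. Write
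\[
\tau_d=\dim S_d=\binom{\kappa-1+d}{d},\qquad
\lambda_d=\dim L_d=\binom{n-1+d}{d}-\tau_d .
\]
The \textbf{distinguished ideals} of the given shape are
\begin{equation}\label{eq:ideal}
I_\varphi=\{\ell-\varphi(\ell)\mid \ell\in L_r\}\oplus L_{>r}\oplus S_{>s},\qquad \varphi\in\Hom_K(L_r,S_s).
\end{equation}
Apply to them all translations, and all substitutions $x_i\mapsto x_i+g_i$ with $g_i\in S_{\leq s-r}$. Let $Z$ be the closure of the resulting locus in the Hilbert scheme. By \cite[Cor.~7.6 and Sec.~9.4]{H1}, $Z$ is irreducible of dimension
\[
\delta=\lambda_r\tau_s+m(\tau_0+\dots+\tau_{s-r})+\kappa .
\]
We call the shape \textbf{generic} if the tangent space at $[I_\varphi]$ has dimension $\delta$ for general $\varphi$; in the language of \cite{H1}, such an $I_\varphi$ is shape-generic. Equivalently, $Z$ is a generically smooth irreducible component of the Hilbert scheme. This component is then elementary.

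In \cite{H1} the shapes $(5,2,2,3)$, $(5,2,2,5)$, $(6,3,2,3)$ and $(6,3,3,4)$ are shown by computer to be generic. That paper also introduces a numerical test, called plausibility, that is designed to predict genericity. Its Conjecture~1.4 says that $(n,\kappa,2,s)$ passes the test for $n\gg0$. The geometric content of the conjecture is that these shapes give infinite families of elementary components, and it is quoted in this sense in \cite{J}.

\subsection{Summary of results}

Our first theorem proves the geometric statement and locates the value of $n$ at which genericity begins.

\begin{thm}\label{thm:two}
Let $r=2$, and put $t=s+\kappa$.
\begin{itemize}
\item[(i)] The shape $(n,\kappa,2,s)$ is generic if
\begin{equation}\label{eq:suff}
(\kappa-1)\binom{m+1}{2}+\binom{\kappa-1}{2}m\ \geq\ \tau_{s+1}-1 .
\end{equation}
\item[(ii)] It is not generic unless
\begin{equation}\label{eq:nec}
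\frac{t}{t-1}\,(\kappa-1)\binom{m+1}{2}+\frac{t}{t-2}\binom{\kappa-1}{2}m\ \geq\ \tau_{s+1}.
\end{equation}
\item[(iii)] Let $m_0=m_0(\kappa,s)$ be the least $m$ satisfying \eqref{eq:nec}. If $\kappa\leq3$, the shape is generic for every $m>m_0$. The same holds for all but finitely many of the pairs $(\kappa,s)$ with $\kappa\geq4$ and $s\geq5$.
\end{itemize}
\end{thm}

For $\kappa=2$ the two inequalities are equivalent. Thus the shape $(n,2,2,s)$, whose Hilbert function is $(1,n,3,4,\dots,s+1)$, \emph{is generic if and only if $s\leq n(n-3)/2$}. This explains why the examples with $n=5$ in \cite{H1} stop at $s=5$. The inequalities also settle other cases completely. For instance, the shapes $(n,3,2,3)$, $(n,3,2,4)$ and $(n,4,2,3)$ are generic exactly when $n\geq6$, $n\geq7$ and $n\geq8$, respectively.

For $r\geq3$ the number of variables can be too large as well as too small. Our second theorem finds both ends of the range to first order.

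\begin{thm}\label{thm:all}
Let $r\geq2$.
\begin{itemize}
\item[(i)] Every generic shape $(n,\kappa,r,s)$ satisfies
\[
(\kappa-1)\lambda_r\geq\Bigl(1-\frac1{s+\kappa}\Bigr)\tau_{s+1}
\quad\text{and}\quad
\lambda_{r-1}\leq\frac{r}{r+1}(n-1)\tau_s .
\]
\item[(ii)] For each $0<\varepsilon<1$ there is an $n_0=n_0(r,\varepsilon)$ such that every shape $(n,\kappa,r,s)$ with $n\geq n_0$ and
\begin{equation}\label{eq:hyp}
(\kappa-1)\lambda_r\geq(1+\varepsilon)\tau_{s+1},
\qquad
\lambda_{r-1}\leq(1-\varepsilon)\frac{r}{r+1}(n-1)\tau_s
\end{equation}
is generic.
\end{itemize}
\end{thm}

In other words, for fixed $r\geq3$ and $s+\kappa\to\infty$, the generic shapes are those with
\[
(1+o(1))\Bigl(\frac{r!\,\tau_{s+1}}{\kappa-1}\Bigr)^{1/r}\ \leq\ n\ \leq\ (1+o(1))\Bigl(\frac{r!\,\tau_s}{r+1}\Bigr)^{1/(r-2)} .
\]

\begin{rem}
Infinite families of elementary components of other kinds are known. Shafarevich \cite{Sh} treated algebras of socle degree $2$. Jelisiejew \cite{J} developed the criterion of trivial negative tangents and found an infinite family in $\mathbb{A}^4$, and Satriano and Staal \cite{SS1,SS2} found further families. Other components appear in \cite{KK}. Closest to our subject are \cite{H2}, which extends the construction \eqref{eq:ideal} and verifies sixteen more cases, and \cite{GGGL}, which finds $215$ components among the $2$-step ideals, a class that contains \eqref{eq:ideal} when $s=r+1$. In those two papers the tangent spaces are computed by machine. We know of no earlier proof that infinitely many shapes are generic.
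\end{rem}

\subsection{Overview of paper}

Section \ref{sec:tan} reduces the computation of the tangent space to one system of linear equations. Counting its unknowns gives the necessary conditions in Section \ref{sec:nec}. In Section \ref{sec:two} we prove Theorem \ref{thm:two}(i) by evaluating the equations at a point of $\mathbb{P}^{\kappa-1}$. This discards some of the equations, and in Section \ref{sec:blocks} we recover most of them by means of hyperplane arrangements. Section \ref{sec:all} proves Theorem \ref{thm:all}(ii), using a special $\varphi$ built from a coloring of the front variables. Section \ref{sec:final} records what remains open.

\section{The tangent space at a distinguished ideal}\label{sec:tan}

\subsection{Notation and two elementary lemmas}

Throughout, we write
\[
V=X\oplus Y,\quad W=S_s,\quad \tau=\tau_s,\quad N=\kappa-1,\quad t=s+\kappa .
\]
Let $\mm$ be the ideal generated by $V$, and let $v\mapsto\bar v$ be the projection $V\to Y$. The \textbf{front degree} and \textbf{back degree} of a monomial are its degrees in the two sets of variables.

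\begin{lem}\label{lem:div}
Let $U$ be $X$ or $Y$, with $\dim U\geq2$, and let $a\geq1$. Suppose that a linear map $\alpha\colon\Sym^aU\to R_d$ satisfies $u\,\alpha(u'f)=u'\alpha(uf)$ for all variables $u,u'$ of $U$ and all $f\in\Sym^{a-1}U$. Then $\alpha$ is multiplication by a form of degree $d-a$. In particular, $\alpha=0$ if $d<a$.
\end{lem}

\begin{proof}
The rational function $\alpha(p)/p$ is the same for all monomials $p$. Comparing $p=u^a$ with $p=u'^a$ shows that it is a polynomial.
\end{proof}

\begin{lem}\label{lem:count}
Let $b\colon U\times\Phi\to U'$ be a bilinear map of finite-dimensional spaces, and let $C\subseteq U\setminus\{0\}$ be a constructible cone. Suppose that $b(u,\cdot)$ has rank at least $\dim C$ for each $u\in C$. Then for general $\phi\in\Phi$ we have $b(u,\phi)\neq0$ for all $u\in C$.
\end{lem}

\begin{proof}
The pairs $([u],\phi)\in\mathbb{P}(C)\times\Phi$ with $b(u,\phi)=0$ form a set of dimension less than $\dim\Phi$.
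\end{proof}

\subsection{The linear system}

Given $\varphi$, let $\Sol(\varphi)$ be the space of quadruples of linear maps
\[
\psi\colon L_r\to L_{r-1},\quad \eta\colon L_r\to S_{s-1},\quad \chi\colon S_{s+1}\to W,\quad \theta\colon L_{r+1}\to W
\]
such that
\begin{equation}\label{eq:sys}
\theta(v\ell)=\varphi\bigl(v\,\psi(\ell)\bigr)+\bar v\,\eta(\ell)+\chi\bigl(\bar v\,\varphi(\ell)\bigr)\qquad(v\in V,\ \ell\in L_r).
\end{equation}
There are two evident kinds of solution.
\begin{itemize}
\item[(a)] For $c\in Y^*$, let $\partial_c$ be the corresponding derivation of $R$, which kills $X$. Take $(\psi,\eta,\chi,\theta)=(\partial_c,\,-\partial_c\circ\varphi,\,\partial_c,\,\varphi\circ\partial_c)$. We denote this solution by $\partial_c$ too.
\item[(b)] For $g_1,\dots,g_m\in S_{s-r}$, take $\psi=0$ and $\chi=0$. Let $\eta$ and $\theta$ send $x_iu$ to $g_iu$ for $u\in S$, and let them kill the monomials of front degree at least $2$.
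\end{itemize}
These span the space $\Sol_0(\varphi)$ of \textbf{trivial solutions}, which has dimension $\kappa+m\tau_{s-r}$.

Every solution with $\psi=0$ and $\chi=0$ is of kind (b). Indeed, taking $v\in X$ shows that $\theta$ kills the monomials of front degree at least $2$. Taking $v\in Y$ then shows the same for $\eta$, and Lemma \ref{lem:div} applies to $u\mapsto\eta(x_iu)$.

\begin{prop}\label{prop:red}
Let $\tansp$ be the tangent space of the Hilbert scheme at $[I_\varphi]$. Then
\[
\dim\tansp\geq\delta+\dim\bigl(\Sol(\varphi)/\Sol_0(\varphi)\bigr),
\]
and $\dim\tansp=\delta$ if all solutions are trivial. Hence a shape is generic if and only if \eqref{eq:sys} has only trivial solutions for at least one $\varphi$.
\end{prop}

\begin{proof}
Write $I=I_\varphi$, $A=R/I$ and $G_\ell=\ell-\varphi(\ell)$, so that $\tansp=\Hom_R(I,A)$. As a vector space, $A=\bigoplus_{d\leq s}A_d$, where $A_d=R_d$ for $d<r$ and $A_d=S_d$ for $r\leq d\leq s$. We have $\mm^dA=\bigoplus_{i\geq d}A_i$. Moreover $X$ kills $\mm^rA$, and $\mm$ kills $W$. Put $I'=L_{>r}\oplus S_{>s}$, and note that $\mm I\subseteq I'$.

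The space $\tansp$ has the following three subspaces.
\begin{itemize}
\item $\tansp_1=\Hom_K(I/I',W)$, of dimension $\lambda_r\tau$.
\item $\tansp_2$, induced by the derivations $\sum g_i\,\partial/\partial x_i$ with $g_i\in S_{<s-r}$.
\item $\tansp_3\cong\Sol(\varphi)$. A quadruple corresponds to the map that sends $G_\ell$ to $\psi(\ell)+\eta(\ell)$, equals $\theta$ on $L_{r+1}$ and $\chi$ on $S_{s+1}$, and kills $L_{>r+1}\oplus S_{>s+1}$. Since $XW\subseteq L_{>r+1}$, this map is $R$-linear exactly when \eqref{eq:sys} holds.
\end{itemize}
For $u\in S_{r-1}$, consider the component in $S_{r-1}\oplus\dots\oplus S_{s-2}$ of the value at $G_{x_iu}$. It is $g_iu$ for an element of $\tansp_2$, and $0$ for an element of $\tansp_1\oplus\tansp_3$. So the three subspaces are independent and $\dim\tansp_2=m(\tau_0+\dots+\tau_{s-r-1})$. The inequality follows.

Now assume that all solutions are trivial. We show in three steps that $\tansp=\tansp_1+\tansp_2+\tansp_3$.

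\emph{Step 1: $\mm I=I'$.} Otherwise there is a non-zero linear map $I'/\mm I\to W$. Extended by $0$ on the $G_\ell$, it gives a non-zero solution with $\psi=0$ and $\eta=0$. Such a solution is not trivial.

\emph{Step 2: the sum contains the submodule $\tansp'=\{h\in\tansp\mid h(I)\subseteq\mm^{r-1}A\}$.} Let $h\in\tansp'$. By Step 1, $h(I')\subseteq\mm^rA=S_r\oplus\dots\oplus S_s$. Lemma \ref{lem:div} applies to each component of degree less than $s$ of $h|_{S_{s+1}}$, and gives $h(S_{s+1})\subseteq W$. It applies in the same way to $u\mapsto h(x_iu)$ on $S_r$, and gives $h(x_iu)\equiv g_iu \pmod W$ with $g_i\in S_{<s-r}$. After subtracting an element of $\tansp_2$ we may assume that $h(XS_r)\subseteq W$.

If $\omega\in L_{r+1}$ is a monomial of front degree at least $2$, then $Y\omega\subseteq XL_{r+1}$. Hence $Yh(\omega)=0$, and so $h(\omega)\in W$. Thus $h(I')\subseteq W$, and $h$ kills $L_{>r+1}\oplus S_{>s+1}$. Since $Yh(G_\ell)\subseteq h(I')\subseteq W$, we get $h(G_\ell)\in L_{r-1}\oplus S_{s-1}\oplus W$. Therefore $h\in\tansp_1+\tansp_3$.

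\emph{Step 3: $\tansp=\tansp'$} (compare \cite[Lemma 2.31]{IE}). If not, there is an $h\notin\tansp'$ with $\mm h\subseteq\tansp'$. Then $h(I)\subseteq\mm^{r-2}A$ and $h(\mm I)\subseteq\mm^{r-1}A$. By Step 1, the component $\alpha(\ell)\in R_{r-2}$ of $h(G_\ell)$ is not identically zero. By Step 2 applied to $y_1h$ and $y_2h$, there are derivations $\partial_1,\partial_2$ of $R$ with constant coefficients such that $y_i\alpha(\ell)=\partial_i\ell$ for all $\ell\in L_r$. The derivation $y_2\partial_1-y_1\partial_2$ then kills $x_1^r$ and $x_1^{r-1}V$, so it is zero. Hence $\partial_1=\partial_2=0$ and $\alpha=0$, a contradiction.

The last assertion of the proposition holds because $\dim\Sol(\varphi)$ is upper semicontinuous in $\varphi$.
\end{proof}

\section{Necessary conditions for genericity}\label{sec:nec}

\begin{proof}[Proof of Theorems \ref{thm:two}(ii) and \ref{thm:all}(i)]
Suppose that \eqref{eq:sys} has only trivial solutions. Consider first the quadruples in which $\psi=0$ and $\theta$ kills the monomials of front degree at least $2$. They form a space of dimension $\lambda_r\tau_{s-1}+\tau\tau_{s+1}+m\tau_r\tau$. They satisfy \eqref{eq:sys} automatically for $v\in X$, which leaves $\kappa\lambda_r\tau$ equations. The trivial solutions among them form a space of dimension $m\tau_{s-r}$. Hence
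\begin{equation}\label{eq:count}
\tau\tau_{s+1}\ \leq\ \lambda_r(\kappa\tau-\tau_{s-1})-m(\tau_r\tau-\tau_{s-r}).
\end{equation}
Since $\tau_{s-1}=\tau s/(t-1)$, we have $\kappa\tau-\tau_{s-1}=\tau Nt/(t-1)$. Dropping the last term of \eqref{eq:count} gives the first inequality of Theorem \ref{thm:all}(i). When $r=2$, we substitute $\lambda_2=\binom{m+1}2+m\kappa$ and use the identity
\[
\binom\kappa2\tau-\kappa\tau_{s-1}+\tau_{s-2}=\frac{t}{t-2}\binom N2\tau .
\]
This turns \eqref{eq:count} into \eqref{eq:nec}.

Next consider the quadruples with $\eta=0$ and $\chi=0$. No non-zero trivial solution is of this form, so $\lambda_r\lambda_{r-1}+\lambda_{r+1}\tau\leq n\lambda_r\tau$. We also have
\[
(r+1)\lambda_{r+1}=(n+r)\dim R_r-(\kappa+r)\tau_r\geq(n+r)\lambda_r .
\]
Together these give the second inequality of Theorem \ref{thm:all}(i).
\end{proof}

\begin{rem}
For the shape $(5,2,2,6)$, the left side of \eqref{eq:count} exceeds the right side by $8$. So Proposition \ref{prop:red} gives $\dim\tansp\geq131+8$. The value $139$ is the one found by machine in \cite[Remark 1.5]{H1}.
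\end{rem}

\section{Distinguished ideals of shape $(n,\kappa,2,s)$}\label{sec:two}

\subsection{Rigid collections}

Consider a collection consisting of forms $f_1,\dots,f_e\in W$ and linear maps $\beta_1,\dots,\beta_{e'}\colon Y\to W$. We impose on $\chi\colon S_{s+1}\to W$ the equations
\begin{equation}\label{eq:rigid}
\begin{aligned}
\chi(yf_i)+y\eta_i&=0,\\
\chi\bigl(y\beta_j(y')-y'\beta_j(y)\bigr)+y\zeta_j(y')-y'\zeta_j(y)&=0
\end{aligned}
\qquad(y,y'\in Y),
\end{equation}
in which $\eta_i\in S_{s-1}$ and $\zeta_j\in\Hom_K(Y,S_{s-1})$ are further unknowns. We call the collection \textbf{rigid} if every solution has $\chi=0$. The solutions with $\chi=0$ do not depend on the collection, so rigidity is an open condition. It persists when the collection is enlarged.

Let $Y'\subset Y$ be the $N$-dimensional space of linear forms vanishing at a point $P\in\mathbb{P}^{\kappa-1}$. Let $H(Y')\subseteq Y'W$ be the span of all the forms $yf_i$ and $y\beta_j(y')-y'\beta_j(y)$ with $y,y'\in Y'$. By \eqref{eq:rigid},
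\begin{equation}\label{eq:point}
\chi(F)(P)=0\quad\text{for all }F\in H(Y').
\end{equation}
We want $H(Y')$ to be large. The spanning statement in the next proof is a variant of the theorem of Hochster and Laksov \cite{HL} on linear syzygies of general forms.

\begin{prop}\label{prop:rigid}
If $Ne+\binom N2e'\geq\tau_{s+1}-1$, then a general collection is rigid.
\end{prop}

\begin{proof}
Fix $Y'$. We claim that $H(Y')=Y'W$ for a general collection. Let $\Lambda$ be a non-zero linear functional on $Y'W$. Put $Y_\Lambda=\{y\in Y'\mid\Lambda(yW)=0\}$, and let $\rho\geq1$ be its codimension in $Y'$.

The requirement $\Lambda(H(Y'))=0$ imposes $\rho$ independent conditions on each $f_i$. As $\beta_j$ varies, $\Lambda(y\beta_j(y'))$ runs through all bilinear forms on $(Y'/Y_\Lambda)\times Y'$. So the requirement imposes $\binom N2-\binom{N-\rho}2\geq\frac\rho N\binom N2$ conditions on each $\beta_j$. The total number of conditions is therefore at least
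\begin{equation}\label{eq:conds}
\frac{\rho}{N}\Bigl(Ne+\binom N2e'\Bigr).
\end{equation}
Define a polynomial $\pi$ by
\[
1+z\,\pi(z)=\binom{s+1+z}{s+1}=\prod_{i=1}^{s+1}\Bigl(1+\frac zi\Bigr).
\]
By hypothesis, \eqref{eq:conds} is at least $\rho\,\pi(N)$.

On the other hand, $\Lambda$ factors through $Y'W/Y_\Lambda W$, which has dimension $\rho\,\pi(\rho)$. So the functionals with a given $\rho$ form a cone of dimension at most $\rho(N-\rho)+\rho\,\pi(\rho)$. The coefficients of $\pi$ are positive, and its linear coefficient is at least $\frac12+\frac13+\frac16=1$. Hence $\pi(N)\geq\pi(\rho)+N-\rho$, and the claim follows from Lemma \ref{lem:count}.

For such a collection, the equality $H(Y')=Y'W$ holds for a dense open set of points $P$. Let $F,F'\in S_{s+1}$. Applying \eqref{eq:point} to $F'(P)F-F(P)F'$ at these points gives $F'\chi(F)=F\chi(F')$. Lemma \ref{lem:div} now yields $\chi=0$.
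\end{proof}

\subsection{From rigidity to genericity}

\begin{prop}\label{prop:two}
Suppose that $m\geq2$, and that there is a rigid collection with $e=\binom{m+1}2$ and $e'=m$. Then the shape $(n,\kappa,2,s)$ is generic.
\end{prop}

\begin{proof}
Let $\varphi$ be general, and take a solution of \eqref{eq:sys}. For $x,x'\in X$ and $v\in V$,
\[
\varphi\bigl(x\,\psi(x'v)\bigr)=\theta(xx'v)=\varphi\bigl(x'\psi(xv)\bigr).
\]
So the endomorphism $x\mapsto\psi(xv)$ of $X=L_1$ is self-adjoint for $\tau\geq4$ general symmetric forms on $X$. Only scalars are self-adjoint for three general symmetric forms. Indeed, the condition is open, and it holds for the identity matrix, a diagonal matrix with distinct entries, and the matrix of ones.

Thus $\psi(xv)=c(v)x$ for some $c\in V^*$. Since $c(x')x=c(x)x'$ and $m\geq2$, we have $c(X)=0$. Subtracting the solution $\partial_c$, we may assume that $\psi=0$.

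Now \eqref{eq:sys} gives a solution of \eqref{eq:rigid}, in which the $f_i$ are the values of $\varphi$ on the monomials of $\Sym^2X$, and $\beta_j(y)=\varphi(x_jy)$. This collection is general, hence rigid. So $\chi=0$, and the solution is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}(i), and of (iii) for $\kappa\leq3$]
The inequality \eqref{eq:suff} forces $m\geq2$, because $\binom\kappa2<\tau_{s+1}-1$. So (i) follows from Propositions \ref{prop:rigid} and \ref{prop:two}.

For $\kappa=2$, both \eqref{eq:suff} and \eqref{eq:nec} say that $\binom{m+1}2\geq s+1$.

For $\kappa=3$, \eqref{eq:suff} says that $(m+1)^2\geq\binom t2$, so we need $(m_0+2)^2\geq\binom t2$. This is clear if $m_0\geq t-2$. Otherwise \eqref{eq:nec} gives
\[
\binom t2\leq m_0^2+2m_0+\frac{m_0(m_0+1)}{t-1}+\frac{2m_0}{t-2}\leq m_0^2+3m_0+2\leq(m_0+2)^2.\qedhere
\]
\end{proof}

\section{The threshold to within one}\label{sec:blocks}

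In this section $N\geq3$, and we put $D=Nt$ and $T=\tau_{s+1}=\binom tN$. In Proposition \ref{prop:rigid}, each form $f_i$ accounts for $N$ dimensions of $S_{s+1}$. The inequality \eqref{eq:nec} allows $D/(t-1)$ per form. We reach this larger figure by choosing the forms in groups of $t-1$.

\subsection{Blocks}

Choose $z_1,\dots,z_t\in Y$, any $\kappa$ of which are independent. Let $\Theta_d$ be the space of tuples $(f_1,\dots,f_t)\in S_d^{\,t}$ such that $\sum a_iz_if_i=0$ whenever $\sum a_iz_i=0$ with $a_i\in K$. Equivalently, there is a linear map $\xi\colon Y\to S_{d+1}$ with $\xi(z_i)=z_if_i$ for all $i$. These $\xi$ are the logarithmic vector fields of the arrangement; compare \cite{DK}.

For $f\in\Theta_s$, we call the $t-1$ forms $f_i-f_t$ a \textbf{block}, and we put
\[
B(f)=\sum_iY\cdot(f_i-f_t)\subseteq S_{s+1}.
\]
The group $\GL(Y)$ carries blocks to blocks, for other choices of the $z_i$.

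\begin{lem}\label{lem:block}
\begin{itemize}
\item[(i)] If a collection contains the block of $f$, then every solution $\chi$ of \eqref{eq:rigid} kills $B(f)$.
\item[(ii)] Fix $0\neq y\in Y$, and let $f\in\Theta_s$ be general. If $\binom{t-2}{N-1}\geq D$, then $\dim B(f)=D$. The image of $B(f)$ in $S/(y)$ has dimension at least
\[
D'=\min\Bigl\{(N-1)t,\ \binom{t-3}{N-2}\Bigr\}.
\]
\end{itemize}
\end{lem}

\begin{proof}
For a set $J$ of $N$ indices, let $P_J\in Y^*$ be a non-zero common zero of the $z_i$ with $i\in J$. Fix an index $k$. For $J\not\ni k$, let $Q_{J,k}$ be the product of the $s$ forms $z_i$ with $i\notin J\cup\{k\}$. Among the points $P_{J'}$ with $k\notin J'$, this product is non-zero only at $P_J$. There are $\binom{t-1}N=\tau$ such sets $J$. So the $Q_{J,k}$ form a basis of $W$, and no non-zero element of $W$ vanishes at all of these points.

(i) Let $\eta_i$ be the unknown attached to $f_i-f_t$, and put $\eta_t=0$. By \eqref{eq:rigid}, $(\eta_i)\in\Theta_{s-1}$. Let $\xi\colon Y\to W$ be the corresponding map. If $t\notin J$, then $\xi(z_i)$ vanishes at $P_J$ for all $i\in J\cup\{t\}$, and these $z_i$ span $Y$. Hence $\xi=0$. So all the $\eta_i$ vanish, and $\chi$ kills $B(f)$.

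(ii) Let $E=\{\sigma\in Y^t\mid\sum\sigma_i=0\}$. Then $B(f)$ is the image of $E$ under $\sigma\mapsto\sum\sigma_if_i$. The map $E\to\bigoplus_iY/\langle z_i\rangle$ is surjective, because the $z_i$ span $Y$. Its kernel maps to zero in $B(f)$, and its target has dimension $D$.

For $J\not\ni k$, the map $\xi(z)=z(P_J)\,z_kQ_{J,k}$ defines an element of $\Theta_s$. In this element $f_k$ is a non-zero multiple of $Q_{J,k}$, and every other $f_i$ is divisible by $z_k$. So for fixed $\sigma\in E$, the values of $\sum\sigma_if_i$ modulo $z_k$ include all of $\sigma_kW$ as $f$ varies.

If $\sigma_k\notin\langle z_k\rangle$, the map $f\mapsto\sum\sigma_if_i$ therefore has rank at least $\dim(S/(z_k))_s=\binom{t-2}{N-1}$. The first assertion follows from Lemma \ref{lem:count}. If $\sigma_k\notin\langle z_k,y\rangle$, the same map has rank at least $\binom{t-3}{N-2}$ modulo $y$. The second assertion follows by applying Lemma \ref{lem:count} to a $D'$-dimensional subspace of $E$ that injects into $\bigoplus_iY/\langle z_i,y\rangle$.
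\end{proof}

\subsection{Sums of general translates}

The next lemma is the stationarity principle of Nenashev \cite{Ne} and of Blomenhofer and Casarotti \cite{BC}. We include their argument in the form that we need.

\begin{lem}\label{lem:stat}
Let $M$ be an irreducible representation of a connected linear algebraic group $G$, and let $B\subseteq M$ be a subspace of dimension $d>0$. The sum of $j$ general translates of $B$ is direct if $j\leq(\dim M)/d-d$. It equals $M$ if $j\geq(\dim M)/d+d$.
\end{lem}

\begin{proof}
Let $a_i$ be the dimension of $B\cap(g_1B+\dots+g_iB)$ for general $g_1,\dots,g_i$. Suppose that $0<a_i=a_{i+1}$. Then the intersection does not change when one $g_k$ is replaced by another general element, so it is constant. Thus some non-zero vector lies in the general sum $g_1B+\dots+g_iB$. The vectors with this property form a $G$-stable subspace, so the general sum is $M$.

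Let $i_0$ be the first index with $a_{i_0}>0$. The sum of $i_0$ general translates is direct. The sequence $a_i$ is non-decreasing and bounded by $d$, so the sum of $i_0+d$ general translates is $M$. Hence $i_0\leq(\dim M)/d\leq i_0+d$, and both statements follow.
\end{proof}

\begin{prop}\label{prop:blocks}
Assume that $\binom{t-2}{N-1}\geq D$. Suppose that an integer $j$ satisfies
\begin{equation}\label{eq:j}
\frac{TN}{tD'}+D+N+1\ \leq\ j\ \leq\ \min\Bigl\{\frac{e}{t-1},\ \frac TD-D\Bigr\}
\end{equation}
and
\begin{equation}\label{eq:j2}
N(e+j)+\binom N2e'\ \geq\ T .
\end{equation}
Then there is a rigid collection of $e$ forms and $e'$ maps.
\end{prop}

\begin{proof}
Fix $Y'$, and let $G=\GL(Y)$. Take $B=B(f)$ as in Lemma \ref{lem:block}(ii), and let $C$ be the sum of $j$ general translates of $B$. By Lemma \ref{lem:stat}, $\dim C=jD$. We claim that
\begin{equation}\label{eq:hyper}
C+yW=S_{s+1}\quad\text{for every non-zero }y\in Y'.
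\end{equation}

The space $(S/(y))_{s+1}$ is an irreducible representation of $\GL(Y/\langle y\rangle)$, of dimension $TN/t$. Put $j_1=\lceil TN/(tD')\rceil+D$. By Lemma \ref{lem:stat}, $j_1$ general translates of $B$ span this space when $y$ is the form fixed in Lemma \ref{lem:block}(ii). By translation, the same holds for any one fixed $y\neq0$.

Now consider an irreducible subvariety of $G^j$ of codimension less than $N$. As $i$ grows, the dimension of its projection to the first $i$ factors increases by $\dim G$ at all but fewer than $N$ of the steps. Since $j\geq j_1+N$, the subvariety dominates the product of some $j_1$ of the factors. So for fixed $y$, the locus in $G^j$ where $C+yW\neq S_{s+1}$ has codimension at least $N$. As $\dim\mathbb{P}(Y')=N-1$, this proves \eqref{eq:hyper}.

Form a collection from the $j$ translated blocks, $e-j(t-1)$ further general forms, and $e'$ general maps. Let $\Lambda$ be a non-zero functional on $S_{s+1}/C$. By \eqref{eq:hyper} it has $\rho=N$, in the notation of Proposition \ref{prop:rigid}. By \eqref{eq:conds} and \eqref{eq:j2}, the requirement $\Lambda(H(Y'))=0$ imposes at least
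\[
N\bigl(e-j(t-1)\bigr)+\binom N2e'\ \geq\ T-jD=\dim(S_{s+1}/C)
\]
conditions on the further forms and the maps. By Lemma \ref{lem:count}, $C+H(Y')=S_{s+1}$. This equality then holds for a dense open set of points $P$. By Lemma \ref{lem:block}(i) and \eqref{eq:point}, every value of $\chi$ vanishes at all of these points. So $\chi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}(iii) for $\kappa\geq4$]
Let $N\geq3$ and $s\geq5$. Only finitely many pairs $(\kappa,s)$ have a given sum $t$, so we may assume that $t$ is large. Rigidity persists under enlargement. By Proposition \ref{prop:two}, it therefore suffices to check the hypotheses of Proposition \ref{prop:blocks} for
\[
e'=m=m_0+1,\qquad e=e_0+m,\qquad\text{where } e_0=\binom{m_0+1}2 .
\]

We have $T\geq\binom t3$ always, and $T\geq\binom t6$ when $N\geq6$. Hence $T/(ND^2)\to\infty$ as $t\to\infty$. Since \eqref{eq:nec} gives $T\leq Nm(m+N)$, we may assume that $m\geq2(D+1)$. For large $t$ we also have $\binom{t-2}{N-1}\geq D$. Moreover $D'=(N-1)t$ if $N\geq4$, and $D'=t-3$ if $N=3$. Using $t\geq N+6$, we get in both cases
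\[
\frac{TN}{tD'}=\frac{N^2}{D'}\cdot\frac TD\leq\Bigl(1-\frac1N\Bigr)\frac TD .
\]
So for large $t$, the lower bound in \eqref{eq:j} follows from
\begin{equation}\label{eq:j3}
j\geq\Bigl(1-\frac1{2N}\Bigr)\frac TD .
\end{equation}
Let $j$ be the largest integer satisfying the upper bound in \eqref{eq:j}. It remains to check \eqref{eq:j2} and \eqref{eq:j3}. The inequality \eqref{eq:nec} for $m_0$ reads
\begin{equation}\label{eq:m0}
\frac{De_0}{t-1}+\frac t{t-2}\binom N2m_0\geq T .
\end{equation}

\emph{Case 1: $j=\lfloor e/(t-1)\rfloor$.} Then $j\geq e_0/(t-1)$, because $m\geq t$. Hence $N(e+j)\geq De_0/(t-1)+Nm$. Since $\frac2{t-2}\binom N2m_0\leq Nm$, the inequality \eqref{eq:m0} gives \eqref{eq:j2}. The ratio of the second term of \eqref{eq:m0} to the first is at most $N/m\leq1/(2N)$. So $jD\bigl(1+\frac1{2N}\bigr)\geq T$, which gives \eqref{eq:j3}.

\emph{Case 2: $j=\lfloor T/D\rfloor-D$.} Then \eqref{eq:j3} holds for large $t$, and $Nj\geq T/t-N(D+1)$. Multiplying \eqref{eq:m0} by $(t-1)/t$ gives
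\[
Ne_0+\binom N2m_0\geq T-\frac Tt-\frac{Nm}2 .
\]
So the left side of \eqref{eq:j2} is at least $T+Nm/2-N(D+1)\geq T$.
\end{proof}

\section{Distinguished ideals of shape $(n,\kappa,r,s)$}\label{sec:all}

We now prove Theorem \ref{thm:all}(ii). Fix $r$ and $\varepsilon$, and assume \eqref{eq:hyp}. All estimates in this section are for $n\to\infty$, and they are uniform in $\kappa$ and $s$.

\subsection{Numerical preliminaries}

We have $\kappa^{r+2}/(r+2)!\leq\tau_{s+1}\leq\kappa n^r$, so $\kappa=o(n)$. Hence, for $1\leq d\leq r$, the numbers $\lambda_d$, $\dim R_d$ and $\dim\Sym^dX$ are all asymptotic to $n^d/d!$. In particular, for large $n$,
\begin{equation}\label{eq:front}
N\dim\Sym^rX\geq\tau_{s+1}.
\end{equation}
If $r=2$, Theorem \ref{thm:two}(i) now applies.

From here on let $r\geq3$. Then $\tau\geq\lambda_{r-1}/n\to\infty$. Fix an integer $q>r^4/\varepsilon$, and put
\[
\gamma=\Bigl\lceil\frac{\tau}{r+1}\Bigr\rceil,\qquad w=\tau-r\gamma,\qquad m'=(q-r^2)\Bigl\lfloor\frac mq\Bigr\rfloor .
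\]
For large $n$ we have $\tau/(r+2)\leq w\leq\tau/4$, and
\begin{equation}\label{eq:num}
\lambda_{r-1}\leq rm'w,\qquad
(r-1)^2\Bigl\lceil\frac mq\Bigr\rceil\dim R_{r-2}\leq\frac{\lambda_{r-1}}r,\qquad
\Bigl\lfloor\frac mq\Bigr\rfloor^r\geq2\lambda_{r-1}.
\end{equation}
The first of these follows from the second inequality of \eqref{eq:hyp} and from $r^2/q<\varepsilon$. The second follows from $q>r^4$.

\subsection{A configuration of subspaces}

We call the indices $1,\dots,q$ \textbf{colors}. Choose general subspaces $W_1,\dots,W_q\subseteq W$ of codimension $\gamma$. For a set $\Sigma$ of colors, put $W_\Sigma=\bigcap_{i\in\Sigma}W_i$. Then $W_\Sigma=0$ if $|\Sigma|>r$, and $\dim W_\Sigma=w$ if $|\Sigma|=r$. For pairwise disjoint sets $\Sigma$, the $W_\Sigma$ form a general tuple of subspaces of their respective dimensions.

\begin{lem}\label{lem:W}
\begin{itemize}
\item[(i)] Let $\Sigma_1,\dots,\Sigma_r$ be disjoint sets of at most $r-1$ colors, none of which contains $i$. Then $\sum_kW_{\Sigma_k\cup\{i\}}$ has dimension at least $rw$.
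\item[(ii)] Let $a,b\geq1$ with $a+b=r+1$, and let $|\Sigma|=a$. If $g\in S_{s-b}$ and $gS_b\subseteq W_\Sigma$, then $g=0$.
\item[(iii)] Let $y,y'$ be distinct back variables. Let $\Delta\colon W\to S_{s+1}$ be a linear map such that $\Delta(W_\Sigma)\subseteq yW_\Sigma+y'W_\Sigma$ whenever $|\Sigma|=r$. Then $\Delta$ is multiplication by an element of $\langle y,y'\rangle$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The summands are general subspaces of $W_i$ of dimension at least $w$, and $rw\leq\tau-\gamma=\dim W_i$.

(ii) The condition on $W_\Sigma$ is open, so one example of codimension $a\gamma$ suffices. Sort the monomials of $W$ by the exponent of $y_1$ modulo $b+1$. The smallest class has at most $\tau/(b+1)$ members. This is at most $a\gamma$, since $a(b+1)\geq r+1$. Take a subspace of the span of the other classes. If $g\neq0$, then one of the forms $gy_1^iy_2^{b-i}$, $0\leq i\leq b$, involves a monomial of the omitted class.

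(iii) Call a subspace $U\subseteq W$ \emph{free} if $yU\cap y'U=0$. The monomials whose $y$-exponent has a given parity span a free subspace. So a general subspace of dimension $2w\leq\tau/2$ is free.

Consider tuples of $4r+5$ free subspaces $U$ of dimension $w$. The maps $\Delta$ with $\Delta(U)\subseteq yU\oplus y'U$ for each member $U$ form a vector space. This space contains $\langle y,y'\rangle$, and its dimension is upper semicontinuous in the tuple. Since $q\geq r(4r+5)$, it suffices to find one tuple for which the space equals $\langle y,y'\rangle$.

Take general subspaces $U_0,\dots,U_{r+1}$ of dimension $w$. They span $W$, and each $U_0\oplus U_k$ with $k\geq1$ is free. Choose isomorphisms $\iota_k\colon U_0\to U_k$, and choose two generators $\alpha,\alpha'$ of the algebra $\End(U_0)$. Complete the tuple with the graphs of $\iota_k$, $\iota_k\alpha$ and $\iota_k\alpha'$, for $1\leq k\leq r+1$.

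On $U_0\oplus U_k$ we can write $\Delta=yE+y'E'$ with unique endomorphisms $E,E'$. These preserve $U_0$, $U_k$ and the three graphs, so they are scalars. The scalars are determined by $\Delta|_{U_0}$, so they do not depend on $k$.
\end{proof}

\subsection{Colored ideals}

Color the front variables so that each color is used $\lfloor m/q\rfloor$ or $\lceil m/q\rceil$ times. For a monomial $\omega$, let $\Sigma(\omega)$ be the set of colors of the front variables dividing it, and put $W_\omega=W_{\Sigma(\omega)}$. We say that $\varphi$ is \textbf{colored} if $\varphi(\omega)\in W_\omega$ for every monomial $\omega\in L_r$. The colored maps form a vector space.

\begin{lem}\label{lem:inj}
Let $\varphi$ be a general colored map, and let $\Sigma$ be a set of at most $r$ colors. Suppose that $\ell\in L_{r-1}$ satisfies $\varphi(x\ell)=0$ for every front variable $x$ whose color is not in $\Sigma$. Then $\ell=0$.
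\end{lem}

\begin{proof}
Let $\ell\neq0$. Choose monomials $u_1,\dots,u_k$ appearing in $\ell$ whose sets of colors are disjoint, continuing until $k=r$ or no further choice is possible. At least $m'$ front variables have a color outside $\Sigma\cup\bigcup_i\Sigma(u_i)$. For two such variables $x$ and $x'$, the monomial $xu_i$ appears in $x'\ell$ if and only if $x=x'$. So by varying the values $\varphi(xu_i)$ alone, we can make the tuple $(\varphi(x\ell))_x$ take any value in $\bigoplus_x\sum_iW_{xu_i}$.

Thus $\ell$ imposes at least $m'w$ conditions on $\varphi$. If $k=r$, it imposes at least $rm'w\geq\lambda_{r-1}$ conditions, by Lemma \ref{lem:W}(i) and \eqref{eq:num}.

If $k<r$, there is a set of at most $(r-1)^2$ colors that meets $\Sigma(u)$ for every monomial $u$ of $\ell$. By \eqref{eq:num}, such $\ell$ lie in finitely many subspaces of dimension at most $\lambda_{r-1}/r\leq m'w$. So Lemma \ref{lem:count} applies in both cases.
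\end{proof}

\begin{prop}\label{prop:col}
Let $\varphi$ be a general colored map.
\begin{itemize}
\item[(i)] Every solution of \eqref{eq:sys} with $\chi=0$ is trivial.
\item[(ii)] If $\tau\leq2\lambda_{r-1}$, then every solution is trivial.
\end{itemize}
\end{prop}

\begin{proof}
Take any solution. Let $\omega\in L_{r+1}$ be a monomial of front degree at least $2$. For each front variable $x$ dividing $\omega$, we have $\theta(\omega)=\varphi(x\,\psi(\omega/x))\in W_x$. Hence
\begin{equation}\label{eq:theta}
\theta(\omega)\in W_\omega .
\end{equation}
Define the \textbf{defect} of a monomial $p$ in the front variables to be $\deg p-|\Sigma(p)|$.

\smallskip
\emph{Claim. Let $0\leq b\leq r-1$ and $u\in S_b$. Suppose that $\theta(pu)=0$ for all monomials $p\in\Sym^{r+1-b}X$ of defect $0$. Then $\psi(u\Sym^{r-b}X)=0$.}
\smallskip

Suppose that $\theta(pu)=0$ for all $p$ of defect $k$. Let $p'\in\Sym^{r-b}X$ be a monomial of defect $k$. If the color of $x$ is not in $\Sigma(p')$, then $xp'$ has defect $k$, so $\varphi(x\,\psi(p'u))=\theta(xp'u)=0$. By Lemma \ref{lem:inj}, $\psi(p'u)=0$. Every $p$ of defect $k+1$ can be written as $xp'$ with $p'$ of defect $k$. Then $\theta(pu)=\varphi(x\,\psi(p'u))=0$. The claim follows by induction on $k$.

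For $b=0$ the hypothesis of the claim holds by \eqref{eq:theta}, because $W_\Sigma=0$ when $|\Sigma|=r+1$. So every solution satisfies
\begin{equation}\label{eq:psi0}
\psi(\Sym^rX)=0 .
\end{equation}

(i) Let $\chi=0$. Let $1\leq b\leq r-1$, and suppose that $\psi$ kills the monomials of back degree $b-1$. Let $p\in\Sym^{r+1-b}X$ have defect $0$. For $u\in S_{b-1}$ and $y\in Y$, the equation \eqref{eq:sys} reads $\theta(puy)=y\,\eta(pu)$. It follows that there is a $g\in S_{s-b}$ with $\theta(pu')=gu'$ for all $u'\in S_b$. For $b=1$ take $g=\eta(p)$, and for $b\geq2$ apply Lemma \ref{lem:div} to $u\mapsto\eta(pu)$.

By \eqref{eq:theta} we have $gS_b\subseteq W_p$, so $g=0$ by Lemma \ref{lem:W}(ii). By the claim, $\psi$ kills the monomials of back degree $b$. Induction gives $\psi=0$, so the solution is trivial.

(ii) For $i\neq j$ and $f\in W$, put
\[
\Delta_{ij}(f)=y_i\,\chi(y_jf)-y_j\,\chi(y_if).
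\]
Let $|\Sigma|=r$, and let $p\in\Sym^rX$ be a monomial with $\Sigma(p)=\Sigma$. By \eqref{eq:sys}, \eqref{eq:psi0} and \eqref{eq:theta},
\[
\Delta_{ij}(\varphi(p))=y_i\,\theta(y_jp)-y_j\,\theta(y_ip)\in y_iW_\Sigma+y_jW_\Sigma .
\]
By \eqref{eq:num} there are at least $2\lambda_{r-1}\geq\tau$ such monomials $p$, so the $\varphi(p)$ span $W_\Sigma$. By Lemma \ref{lem:W}(iii) and antisymmetry, there are scalars $c_{ij}$ such that $\Delta_{ij}$ is multiplication by $c_{ij}y_i-c_{ji}y_j$.

For distinct $i,j,k$, the identity $y_k\Delta_{ij}+y_i\Delta_{jk}+y_j\Delta_{ki}=0$ gives $c_{ij}=c_{kj}$. So we may define $c\in Y^*$ by $c(y_j)=c_{ij}$. Subtracting the solution $\partial_c$ makes every $\Delta_{ij}$ zero. Then $\chi=0$ by Lemma \ref{lem:div}, and (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(ii)]
If $\tau\leq2\lambda_{r-1}$, the shape is generic by Propositions \ref{prop:col}(ii) and \ref{prop:red}.

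Suppose that $\tau>2\lambda_{r-1}$, and let $\varphi$ be general among all linear maps $L_r\to W$. By Proposition \ref{prop:col}(i) and semicontinuity, its solutions with $\chi=0$ are trivial. Also, $\varphi$ is injective on $xL_{r-1}+x'L_{r-1}$ for all front variables $x,x'$.

Take any solution. By \eqref{eq:sys} and this injectivity, $x\,\psi(x'f)=x'\psi(xf)$ for all $f\in R_{r-1}$. Lemma \ref{lem:div} shows that $\psi(\Sym^rX)=0$. It also gives a $c\in Y^*$ such that $\psi(p'y)=c(y)p'$ for all $p'\in\Sym^{r-1}X$ and $y\in Y$. Subtracting $\partial_c$, we may assume that $c=0$.

For each monomial $p\in\Sym^rX$ and each $y\in Y$, we now have $\theta(yp)=0$. Hence $\chi(y\varphi(p))+y\,\eta(p)=0$. The general forms $\varphi(p)$ are a rigid collection, by \eqref{eq:front} and Proposition \ref{prop:rigid}. So $\chi=0$, and the solution is trivial.
\end{proof}

\section{Final observations and a conjecture}\label{sec:final}

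Our results stop short of an exact list of the generic shapes. For $r\geq3$, Theorem \ref{thm:all} finds the two thresholds only to first order, and it requires $n$ to be large in terms of $r$. In particular, it does not recover the example $(6,3,3,4)$ of \cite{H1}.

For $r=2$ and $\kappa\geq3$, Theorem \ref{thm:two}(iii) leaves the value $m=m_0$ undecided, unless it satisfies \eqref{eq:suff}. The first such shape with $\kappa=3$ is $(7,3,2,5)$. For the pairs $(\kappa,s)$ not covered by that statement, we have only the bounds \eqref{eq:suff} and \eqref{eq:nec}. Their left sides differ by a factor of at most $1+2/(s+\kappa-2)$. We expect that the count in Section \ref{sec:nec} is the only obstruction.

\begin{conj}
The shape $(n,\kappa,2,s)$ is generic if and only if \eqref{eq:nec} holds.
\end{conj}

\end{document}
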